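\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\Proof}{\medskip\noindent{\sl Proof}.\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short convergence proof for the acousto-optic reconstruction
of a piecewise smooth absorption coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Ammari, Garnier, Nguyen and
Seppecher on the convergence of a projected Landweber iteration in
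acousto-optic imaging. We write the difference of two values of the internal
data map exactly as a linear operator applied to the difference of the
coefficients. Expanding one square then shows that every step reduces the error
by a fixed factor, whatever the initial guess. No compactness argument or
general convergence theorem is used. We also derive their equation for the
internal data from the measurements by a one-dimensional change of variables,
with no condition on the way the wavefronts meet the inclusions.
\end{abstract}

\bigskip

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 65J15.}

\section{Introduction}

Consider an optical medium occupying a bounded $\mathcal C^1$-domain
$\Om\subset\R^d$, $d=2$ or $3$, with outer normal $\nu$. Fix an extrapolation
length $l\ge0$ and a nonnegative, nonzero illumination
$g\in H^{1/2}(\partial\Om)$. If the absorption coefficient is $a$, the energy
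density of the light is the weak solution $\Phi=T[a]\in H^1(\Om)$ of
\begin{equation}\label{diffusion}
\left\{\begin{aligned}
-\Delta\Phi+a\Phi&=0 &&\text{in }\Om,\\
l\partial_\nu\Phi+\Phi&=g &&\text{on }\partial\Om.
\end{aligned}\right.
\end{equation}
One wants to find the true coefficient $a_*$ from boundary observations.

Purely optical observations resolve $a_*$ poorly \cite{Arridge}. A remedy,
proposed in \cite{ABGS} for electromagnetic waves and in \cite{ABGNS} for
light, is to observe the medium while a thin spherical acoustic wave displaces
it. Ammari, Garnier, Nguyen and Seppecher \cite{AGNS} treated piecewise smooth
coefficients in this way. Their Theorem 5.1 links the measurements to the
gradient part of $T[a_*]^2\nabla a_*$. Their final result, Theorem 6.5, states
that a projected Landweber iteration driven by this gradient part converges to
$a_*$.

The convergence argument of \cite{AGNS} goes from a lower bound for the
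derivative of the data map to a local tangential cone condition. It then uses
the monotonicity theory of Hanke, Neubauer and Scherzer \cite{HNS}, the
summability of the residuals, weak compactness and a passage to the limit in the
nonlinear equation. De Hoop, Qiu and Scherzer \cite{HQS1,HQS2} have shown in an
abstract setting that stability estimates give convergence of gradient methods,
with rates in \cite{HQS1}. Their results are local, and they take the stability
estimate and the Lipschitz continuity of the derivative as hypotheses. Ammari,
Nguyen and Seppecher \cite{ANS} extended the imaging method to a class of
coefficients of bounded variation, using a fixed point scheme in place of the
Landweber iteration.

We aim at a direct proof of the two theorems of \cite{AGNS}, in the following
setting. The constants $0<\underline a\le a_0\le\overline a$ and an open set
$D\Subset\Om$ are given. The inclusions $A_1,\dots,A_k\Subset D$ are smooth
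domains with disjoint closures, and $\Om'$ is their union.

\begin{de}
A measurable function $a$ on $\Om$ is admissible if
$\underline a\le a\le\overline a$. It is of class $(\A)$ if, in addition,
$a=a_0$ outside $\Om'$ and $a|_{A_j}\in W^{1,4}(A_j)$ for every $j$.
\end{de}

This class contains the piecewise $\mathcal C^2$ coefficients of \cite{AGNS}.

The main result is Theorem \ref{main}, which gives the convergence of the
iteration, at a geometric rate and from any starting point. It rests on
Lemma \ref{secant}: for the internal data map $F$, the difference $F[a]-F[b]$ is
exactly a linear operator applied to $a-b$, and this operator has the same
coercive principal part as $DF[a]$. The theorem follows by expanding a square.
The hypotheses printed in \cite{AGNS} need three corrections, which are listed
in Remark \ref{compare}. The proof uses only Sections \ref{prelim} and
\ref{algo}.

Sections \ref{data}--\ref{radon} derive the internal data from the
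measurements. Proposition \ref{limit} computes the limit of the measurements for
thin wavefronts, and Theorem \ref{thradon} identifies it through the spherical
Radon transform. We integrate over the radius of the wave before estimating
anything. This removes the need for the transversality and curvature condition
of \cite{AGNS}, and for the analysis of displaced interfaces in its Appendix B.

Several ingredients are borrowed. The bounds of Lemma \ref{bounds} come from
\cite{ABGNS}. The expansion of the square is the usual first step in the study of
Landweber's method \cite{HNS}, and comparing a difference with a derivative is the
usual way to check a cone condition. Moving the displacement off the coefficient
by a change of variables appears in \cite{ANS}, where the measurements are
estimated in stronger norms than we need. The radial test function in
Theorem \ref{thradon} is that of \cite{AGNS}. All steps are proved below from
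the Sobolev embeddings and textbook facts on elliptic equations \cite{GT}.

\section{Preliminaries}\label{prelim}

\subsection{The diffusion equation}

The letter $C$ denotes constants that may change from line to line. For $a$
admissible, let $u=G_af$ be the solution of $-\Delta u+au=f$ with
$l\partial_\nu u+u=0$ on $\partial\Om$. That is,
\[
\int_\Om(\nabla u\cdot\nabla v+auv)\,dx+\frac1l\int_{\partial\Om}uv\,d\sigma
=\int_\Om fv\,dx\qquad\text{for all }v\in H^1(\Om).
\]
If $l=0$, we drop the boundary term and take $u,v\in H^1_0(\Om)$. The choice $v=u$
and the embedding $H^1(\Om)\subset L^6(\Om)$ give
\begin{equation}\label{energy}
\|G_af\|_{H^1(\Om)}\le c_G\|f\|_{L^2(\Om)},\qquad
\|G_af\|_{L^6(\Om)}\le C\|f\|_{L^{6/5}(\Om)},
\end{equation}
where $c_G=1/\min(1,\underline a)$ and $C$ is independent of $a$. Subtracting two
copies of (\ref{diffusion}), we obtain for admissible $a$ and $b$
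\begin{equation}\label{resolvent}
T[a]-T[b]=-G_a\big((a-b)T[b]\big).
\end{equation}

\begin{lemm}\label{bounds}
There are constants $0<\lambda\le\Lambda$ such that $\lambda\le T[a]\le\Lambda$ in
$D$ for every admissible $a$. Moreover, $T[a]\in\mathcal C^1(\Om)$.
\end{lemm}

\Proof Testing the equations with the negative parts of their solutions shows
that $T[a]\ge0$, and that $G_af\ge0$ when $f\ge0$. Hence (\ref{resolvent}) gives
$T[\overline a]\le T[a]\le T[\underline a]$. The two outer functions are smooth in
$\Om$. They are not identically zero, so they are positive by the strong maximum
principle. Take $\lambda=\min_{\overline D}T[\overline a]$ and
$\Lambda=\max_{\overline D}T[\underline a]$. Finally, $\Delta T[a]=aT[a]$ is locally
bounded, which implies $T[a]\in\mathcal C^1(\Om)$. \qed

From now on, $\lambda$ and $\Lambda$ are any two constants with this property.

\subsection{The gradient part of $\Phi^2\nabla a$}

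Let $a\in(\A)$ and $\Phi=T[a]$, and extend $q=a-a_0$ by zero to $\R^d$. We call
$\psi\in L^1_{\rm loc}(\R^d)$ a \emph{potential} of $a$ if
$\Phi^2\nabla a-\nabla\psi$ is divergence free in $\R^d$, in the sense that
\begin{equation}\label{potential}
\int_{\R^d}\psi\,\Delta\chi\,dx=\int_{\Om'}q\,\Div(\Phi^2\nabla\chi)\,dx
\qquad\text{for all }\chi\in\mathcal C_c^\infty(\R^d).
\end{equation}

\begin{lemm}\label{helmholtz}
Potentials exist. If $\psi$ is one, then $\psi-\Phi^2q$ is continuous and belongs
to $H^1_{\rm loc}(\R^d)$, and
\begin{equation}\label{internal}
\int_{\Om'}\nabla\psi\cdot\nabla v\,dx=\int_{\Om'}\Phi^2\nabla a\cdot\nabla v\,dx
\qquad\text{for all }v\in H^1_0(\Om').
\end{equation}
\end{lemm}

\Proof Condition (\ref{potential}) reads
$\Delta(\psi-\Phi^2q)=-\Div(q\nabla\Phi^2)$. The field $q\nabla\Phi^2$ is bounded
and compactly supported. Its Newtonian potential $N$, which solves
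$\Delta N=q\nabla\Phi^2$, therefore lies in $\mathcal C^1\cap H^2_{\rm loc}$
\cite[Lemma 4.1 and Theorem 9.9]{GT}. The potentials are exactly the functions
$\Phi^2q-\Div N$ plus a harmonic function. To get (\ref{internal}), integrate by
parts in (\ref{potential}) for $\chi\in\mathcal C^\infty_c(\Om')$ and use density.
\qed

\section{The measurements}\label{data}

Keep $a$, $q$ and $\Phi$ as above. The acoustic sources lie on a sphere $S$
enclosing $\overline\Om$. Let $0<r_0\le\operatorname{dist}(S,\Om)$, let $R>r_0$, and
put $Q=S\times(0,R)$. The wave profile $w$ is smooth and supported in $[-1,1]$,
with $|w|\le1$. We write $\overline w=\int w$, which equals $\|w\|_{L^1}$ when
$w\ge0$.

For $(y,r)\in Q$ and small $\eta>0$, the wavefront is the shell
$\Sigma=\{x:\big||x-y|-r\big|<\eta\}$. In polar coordinates about $y$, the wave
moves the medium by
\[
P(y+\rho\xi)=y+p(\rho)\xi,\qquad
p(\rho)=\rho+\eta\,\frac{r_0}{r}\,w\Big(\frac{r-\rho}{\eta}\Big),\qquad \xi\in S^{d-1}.
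\]
If $\Sigma$ misses $\Om'$, the coefficient is unchanged and we put $a_\eta=a$.
Otherwise $r>r_0$, and the displaced coefficient is $a_\eta=a_0+q\circ P^{-1}$. Here
$P$ is taken to be invertible, as the model of \cite{AGNS} requires; $w'\le1$ is
sufficient. The map $P$ fixes the points outside $\Sigma$ and moves no point by
more than $\eta$. In particular, $a_\eta-a$ vanishes outside $\Sigma\cap D$.

With $\Phi_\eta=T[a_\eta]$, the measured cross-correlation is
\begin{equation}\label{measure}
M_\eta(y,r)=\frac1{\eta^2}\int_{\partial\Om}g\,(\partial_\nu\Phi-\partial_\nu\Phi_\eta)\,d\sigma
=\frac1{\eta^2}\int_\Om(a-a_\eta)\Phi\Phi_\eta\,dx.
\end{equation}
The second equality is Green's formula. (The boundary integral is that of
\cite[(3.4)]{AGNS}; the volume integral is printed there with the opposite sign.)
By dominated convergence and (\ref{resolvent}), $M_\eta$ is continuous on $Q$.

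\begin{lemm}\label{average}
Uniformly for $y\in S$, we have
$\displaystyle\int_0^R\|a_\eta-a\|^2_{L^2(\Om)}\,dr\le C\eta^{3/2}$.
\end{lemm}

\Proof By Morrey's embedding, $a$ is H\"older continuous of exponent $1/4$ in each
$A_j$. Let $V$ be the closed $\eta$-neighbourhood of $\partial\Om'$, whose volume is
$O(\eta)$. Since $|P^{-1}(x)-x|\le\eta$,
\[
|a_\eta-a|^2\le C(\eta^{1/2}+\mathbf 1_V)\,\mathbf 1_\Sigma .
\]
A given point lies in $\Sigma$ only for $r$ in an interval of length $2\eta$.
Integrate first in $r$, then over $\Om$. \qed

\section{The limit of $M_\eta$ for thin wavefronts}

\begin{prop}\label{limit}
As $\eta\to0^+$, $M_\eta$ converges in $\mathcal D'(Q)$ to the distribution $M$ given
by
\begin{equation}\label{ideal}
\langle M,\ph\rangle=-r_0\overline w\int_S\int_{S^{d-1}}\int_0^R q(y+\rho\xi)\,
\partial_\rho\big(\rho^{d-2}\Phi^2(y+\rho\xi)\ph(y,\rho)\big)\,d\rho\,d\xi\,dy.
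\end{equation}
\end{prop}

\Proof Put $f=(a-a_\eta)\Phi$. By (\ref{resolvent}), $\Phi_\eta=\Phi+G_{a_\eta}f$, so
\[
M_\eta=\frac1{\eta^2}\int_\Om f\Phi\,dx+\frac1{\eta^2}\int_\Om f\,G_{a_\eta}f\,dx .
\]
The function $f$ vanishes outside $\Sigma\cap D$, which has volume $O(\eta)$. Hence
(\ref{energy}) and H\"older's inequality give
\[
\Big|\int_\Om f\,G_{a_\eta}f\,dx\Big|\le C\|f\|^2_{L^{6/5}(\Om)}
\le C\eta^{2/3}\|a_\eta-a\|^2_{L^2(\Om)}.
\]
By Lemma \ref{average}, the second term of $M_\eta$ is $O(\eta^{1/6})$ in $L^1(Q)$.

The first term involves $\Phi$ only in $D$, so we may modify $\Phi$ elsewhere and
assume $\Phi\in\mathcal C^1_c(\R^d)$. Set $m(\rho)=\rho^{d-1}\Phi^2(y+\rho\xi)$. The
substitution $\rho\mapsto p(\rho)$ in the part containing $q\circ P^{-1}$ yields
\[
\int_\Om f\Phi\,dx=-\int_{S^{d-1}}\int_0^\infty q(y+\rho\xi)\,
\partial_\rho\Big(\int_\rho^{p(\rho)}m\Big)\,d\rho\,d\xi .
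\]
Multiply by $\eta^{-2}\ph(y,r)$, with $\ph\in\mathcal C_c^\infty(Q)$, and integrate in
$r$. The result is $-\iint q\,\partial_\rho Z_\eta\,d\rho\,d\xi$, where
\[
Z_\eta(\rho)=\frac1{\eta^2}\int_0^R\ph(y,r)\Big(\int_\rho^{p(\rho)}m\Big)dr
=\int_{-1}^1\int_0^1\ph(y,\rho+\eta s)\,\omega\,m(\rho+t\eta\omega)\,dt\,ds .
\]
Here we have put $r=\rho+\eta s$ and $\omega=r_0w(s)/(\rho+\eta s)$. The last
expression makes sense at $\eta=0$, where it equals
$Z_0=r_0\overline w\,\ph(y,\rho)m(\rho)/\rho$. Since $m$ and $m'$ are uniformly
continuous, $\partial_\rho Z_\eta\to\partial_\rho Z_0$ uniformly in $y$, $\xi$ and
$\rho\ge r_0$. Integration over $S$ gives (\ref{ideal}). \qed

\section{Recovering the internal data}\label{radon}

The spherical Radon transform of $\psi$ is
$\Ra[\psi](y,r)=\int_{S^{d-1}}\psi(y+r\xi)\,d\xi$.

\begin{theo}\label{thradon}
If $\psi$ is a potential of $a\in(\A)$, then
\[
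M=r_0\overline w\,r^{d-2}\,\partial_r\Ra[\psi]\qquad\text{in }\mathcal D'(Q).
\]
\end{theo}

\Proof Given $\ph\in\mathcal C_c^\infty(Q)$ and $y\in S$, let
$\chi_y(x)=\int_{|x-y|}^\infty\ph(y,t)\,dt/t$. This function is constant near $y$,
so it belongs to $\mathcal C_c^\infty(\R^d)$. For $u$ of class $\mathcal C^1$, we
have in polar coordinates
\[
\Div(u\nabla\chi_y)=-\rho^{1-d}\,\partial_\rho(\rho^{d-2}u\ph).
\]
Use this with $u=\Phi^2$, apply (\ref{potential}), and use it again with $u=1$:
\[
\langle M,\ph\rangle=r_0\overline w\int_S\int_{\R^d}\psi\,\Delta\chi_y\,dx\,dy
=-r_0\overline w\int_Q\Ra[\psi]\,\partial_r(r^{d-2}\ph)\,dr\,dy .
\]
This is the asserted identity. \qed

\begin{rem}\rm
In \cite[Theorem 5.1]{AGNS}, $\psi$ is defined on $\Om$. The proof there uses that
$\Phi^2\nabla a-\nabla\psi$ annihilates all smooth gradients, and it pairs
$\nabla\psi$ with vector fields without a boundary term. These two properties say
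that the extension of $\psi$ by zero satisfies (\ref{potential}), so
Theorem \ref{thradon} covers that case.

Suppose that $\overline w\ne0$ and that $R$ exceeds every distance from $S$ to $D$.
The theorem gives $r_0\overline w\,\Ra[\Delta\psi]=r^{1-d}\partial_r(rM)$. A smooth
function compactly supported inside $S$ is determined by its means over the
spheres centred on $S$ \cite{FHR,FPR}, and radial mollification extends this to
distributions. Thus $M$ determines $\Delta\psi$, and hence $\psi$ up to a harmonic
function. By Lemma \ref{helmholtz}, $\psi$ jumps exactly where $a$ does.
\end{rem}

\section{Reconstructing the coefficient inside the inclusions}\label{algo}

\subsection{The constraint set}

For $u\in H^1(\Om')$, write $\|u\|=\|\nabla u\|_{L^2(\Om')}$. This is a Hilbert norm
on $H=H^1_0(\Om')=\prod_jH^1_0(A_j)$. We identify $H$ with its dual, and extend
its elements by zero to $\Om$. Fix $\theta>0$ and $\beta\in H^1(\Om')$, and let
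\[
K=\big\{a\in(\A):\ a|_{\Om'}-\beta\in H,\quad
\|\nabla a\|_{L^4(A_j)}\le\theta\ \text{ for all }j\big\}.
\]
The case of \cite{AGNS} is $\beta=a_I$, the piecewise constant initial guess fitted
there to the boundary data. We use no property of $a_I$.

We assume that $a_*\in K$. By Poincar\'e's inequality and Fatou's lemma, the
gradients of the elements of $K$ form a closed convex subset of $L^2(\Om')^d$. So
each $u\in H^1(\Om')$ has a unique nearest point $\Pi u\in K$ for $\|\cdot\|$, and
\begin{equation}\label{projection}
\|\Pi u-a_*\|\le\|u-a_*\| .
\end{equation}
Let $c_S$ and $c_P$ be constants such that
$\|u\|_{L^4(A_j)}\le c_S\|u\|_{H^1(A_j)}$ for all $j$ and $u\in H^1(A_j)$, and
$\|h\|_{L^2(\Om')}\le c_P\|h\|$ for $h\in H$. Put
\[
\gamma=c_Gc_Sc_P,\qquad \kappa=2\gamma\Lambda^2\theta .
\]

\subsection{The internal data map and its differences}

Let $\psi$ be a potential of $a_*$. Define $F:K\to H$ and $z\in H$ by
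\[
\langle F[a],v\rangle=\int_{\Om'}T[a]^2\nabla a\cdot\nabla v\,dx,\qquad
\langle z,v\rangle=\int_{\Om'}\nabla\psi\cdot\nabla v\,dx\qquad(v\in H).
\]
The datum $z$ depends only on $\Delta\psi$, and $F[a_*]=z$ by (\ref{internal}). For
$a,b\in K$, define two linear operators on $H$ by
\begin{align*}
\langle E_ah,v\rangle&=\int_{\Om'}T[a]^2\,\nabla h\cdot\nabla v\,dx,\\
\langle B_{a,b}h,v\rangle&=-\int_{\Om'}(T[a]+T[b])\,G_a(hT[b])\,\nabla b\cdot\nabla v\,dx .
\end{align*}
The operator that enters the iteration is
\begin{equation}\label{derivative}
DF[a]=E_a+B_{a,a},
\end{equation}
which is formula (6.7) of \cite{AGNS}. It is the derivative of $F$
(see Appendix \ref{app}), but the convergence proof uses only (\ref{derivative}).

\begin{lemm}\label{secant}
For all $a,b\in K$,
\begin{equation}\label{difference}
F[a]-F[b]=(E_a+B_{a,b})(a-b).
\end{equation}
Moreover, for all $h\in H$,
\begin{equation}\label{estimates}
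\lambda^2\|h\|\le\|E_ah\|\le\Lambda^2\|h\|,\qquad \|B_{a,b}h\|\le\kappa\|h\| .
\end{equation}
\end{lemm}

\Proof To obtain (\ref{difference}), insert (\ref{resolvent}) in
\[
T[a]^2\nabla a-T[b]^2\nabla b=T[a]^2\nabla(a-b)+(T[a]+T[b])(T[a]-T[b])\nabla b .
\]
The bounds for $E_a$ follow from Lemma \ref{bounds}. The function
$\phi=G_a(hT[b])$ satisfies $\|\phi\|_{H^1(\Om)}\le c_G\Lambda c_P\|h\|$ by
(\ref{energy}). H\"older's inequality then gives
\[
\|B_{a,b}h\|^2\le4\Lambda^2\sum_{j=1}^k\|\phi\|^2_{L^4(A_j)}\|\nabla b\|^2_{L^4(A_j)}
\le4\Lambda^2\theta^2c_S^2\|\phi\|^2_{H^1(\Om)}\le\kappa^2\|h\|^2 ,
\]
as required. \qed

\subsection{Convergence of the iteration}

Choose a step size $\mu>0$ with
\begin{equation}\label{step}
\mu\|DF[a]\|^2\le1\qquad\text{for all }a\in K.
\end{equation}
By (\ref{estimates}), any $\mu\le(\Lambda^2+\kappa)^{-2}$ will do. The projected
Landweber iteration of \cite{AGNS} is
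\begin{equation}\label{landweber}
a^{(n+1)}=\Pi a^{(n)}-\mu\,DF[\Pi a^{(n)}]^*\big(F[\Pi a^{(n)}]-z\big).
\end{equation}
For $n\ge1$, the error $a^{(n)}-a_*$ belongs to $H$.

\begin{theo}\label{main}
Assume that $a_*\in K$, that (\ref{step}) holds, and that
\begin{equation}\label{theta}
\theta<\frac{\lambda^2}{6\gamma\Lambda^2}.
\end{equation}
Then, for every $a^{(0)}\in H^1(\Om')$ and in particular for $a^{(0)}=a_I$, the
sequence (\ref{landweber}) converges to $a_*$ in $H$. More precisely,
\[
\|a^{(n)}-a_*\|^2\le\tau^n\|a^{(0)}-a_*\|^2,\qquad
\tau=1-\mu(\lambda^2-3\kappa)(\lambda^2+\kappa)\in[0,1).
\]
\end{theo}

\Proof Put $a=\Pi a^{(n)}$, $e=a-a_*$, $L=DF[a]$ and $u=F[a]-F[a_*]$. Then
$a^{(n+1)}-a_*=e-\mu L^*u$, and (\ref{step}) gives
\begin{equation}\label{square}
\begin{aligned}
\|a^{(n+1)}-a_*\|^2&\le\|e\|^2-2\mu\langle Le,u\rangle+\mu\|u\|^2\\
&=\|e\|^2-\mu\|Le\|^2+\mu\|Le-u\|^2 .
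\end{aligned}
\end{equation}
By Lemma \ref{secant},
\[
\|Le\|\ge(\lambda^2-\kappa)\|e\|,\qquad
\|Le-u\|=\|(B_{a,a}-B_{a,a_*})e\|\le2\kappa\|e\| .
\]
Since $(\lambda^2-\kappa)^2-4\kappa^2=(\lambda^2-3\kappa)(\lambda^2+\kappa)$, the right
side of (\ref{square}) is at most $\tau\|e\|^2$. We have $\tau<1$ because
(\ref{theta}) means $3\kappa<\lambda^2$, and $\tau\ge0$ because
$\mu(\lambda^2-\kappa)^2\le\mu\|L\|^2\le1$. Finally, $\|e\|\le\|a^{(n)}-a_*\|$ by
(\ref{projection}). \qed

\begin{rem}\label{compare}\rm
Theorem \ref{main} is \cite[Theorem 6.5]{AGNS}, with a rate added and with the
following three points of its statement made precise.
\begin{enumerate}
\item[(i)] The set $K$ is printed there with $a\in W_0^{1,4}(A_j)$ and
$a\ge\underline a>0$, which would make it empty. The zero boundary values must be
imposed on $a-\beta$. We allow every $\beta$.
\item[(ii)] No condition on $\mu$ is stated there, although one is needed even for
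linear maps. Condition (\ref{step}) is the normalization of \cite{HNS}, on which the
argument of \cite{AGNS} relies.
\item[(iii)] Condition (6.8) there is printed as
$\theta<C_{\Om'}\lambda^2/\Lambda^2$, whereas the proof of Theorem 6.3 there uses
$\theta<\lambda^2/(C_{\Om'}\Lambda^2)$. The constant $C_{\Om'}$ is $c_S$ times an
unspecified constant $C$ such that $\|DT[a]\|_{L^2\to H^1}\le C\Lambda$. With the
valid choice $C=c_G\max(1,6c_P)$, the latter condition implies (\ref{theta}).
\end{enumerate}
\end{rem}

When the constants are tracked, the lower bound for $DF$ in \cite{AGNS} requires
$\kappa<\lambda^2$, and the cone condition drawn from it concerns nearby points only.
The corresponding local convergence also follows from (\ref{square}), with no
restriction on $\theta$ itself. The proof is in Appendix \ref{app}.

\begin{prop}\label{local}
Let $\theta>0$ be arbitrary. Assume that $a_*\in K$, that (\ref{step}) holds, and that
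\[
\kappa_*:=2\gamma\Lambda^2\max_j\|\nabla a_*\|_{L^4(A_j)}<\lambda^2 .
\]
Then (\ref{landweber}) converges geometrically to $a_*$ whenever $\|a^{(0)}-a_*\|$ is
small enough. This applies to $a^{(0)}=a_I$ if $\|\nabla a_*\|_{L^4(\Om')}$ is small
enough.
\end{prop}

\section{Concluding remarks}

The convergence of the iteration has been reduced to the identity
(\ref{difference}) and the inequality (\ref{square}). The same identity gives the
stability estimate $\|F[a]-F[b]\|\ge(\lambda^2-\kappa)\|a-b\|$ on all of $K$.

As in \cite{AGNS}, the assumption $a_*\in K$ prescribes the values of $a_*$ on the
boundaries of the inclusions, and the iteration does not correct them. We do not
claim that the factor $6$ in (\ref{theta}) is optimal. The pointwise and dual norm
estimates for $M_\eta$ in \cite{AGNS}, and its stability estimate for the initial
guess, are not needed for either theorem and have not been reproved.

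\appendix

\section{Proof of Proposition \ref{local}}\label{app}

The interior $H^2$ estimate \cite[Theorem 8.8]{GT}, the Sobolev embedding and
(\ref{energy}) give $\|G_af\|_{L^\infty(\Om')}\le C\|f\|_{L^2(\Om)}$. For $a,b\in K$,
write $\Phi_a=T[a]$ and $\Phi_b=T[b]$. By (\ref{resolvent}),
$\|\Phi_a-\Phi_b\|_{L^\infty(\Om')}\le C\|a-b\|$. The quantity
$\langle(B_{a,b}-B_{a,a})h,v\rangle$ is the integral over $\Om'$ of the scalar product
of $\nabla v$ with
\[
2\Phi_aG_a(h\Phi_a)\nabla(a-b)
+\Big[2\Phi_aG_a\big(h(\Phi_a-\Phi_b)\big)+(\Phi_a-\Phi_b)G_a(h\Phi_b)\Big]\nabla b .
\]
Estimating the gradients in $L^2$ and their coefficients in $L^\infty$, we get
\[
\|B_{a,a}-B_{a,b}\|\le C(1+\|b\|)\,\|a-b\| .
\]
Together with (\ref{difference}), this shows that $DF[a]$ is the Fr\'echet derivative
of $F$ on $K$.

Now use the notation of the proof of Theorem \ref{main}, and put
$C_*=C(1+\|a_*\|)$ and $\delta=(\lambda^2-\kappa_*)/3$. The proof of
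Lemma \ref{secant} gives $\|B_{a,a_*}\|\le\kappa_*$, so $\|u\|\ge3\delta\|e\|$. If
$C_*\|e\|\le\delta$, then $\|Le-u\|\le\delta\|e\|$, and hence $\|Le\|\ge2\delta\|e\|$.
By (\ref{square}) and (\ref{projection}),
\[
\|a^{(n+1)}-a_*\|^2\le(1-3\mu\delta^2)\,\|a^{(n)}-a_*\|^2 .
\]
By induction, this holds for all $n$ once $\|a^{(0)}-a_*\|\le\delta/C_*$. The last
assertion follows from $\|a_I-a_*\|=\|\nabla a_*\|_{L^2(\Om')}$. \qed

\begin{thebibliography}{99}

\bibitem{ABGNS} {\sc H. Ammari, E. Bossy, J. Garnier, L. H. Nguyen, and L. Seppecher},
{\em A reconstruction algorithm for ultrasound-modulated diffuse optical tomography},
Proc. Amer. Math. Soc., 142 (2014), pp.~3221--3236.

\bibitem{ABGS} {\sc H. Ammari, E. Bossy, J. Garnier, and L. Seppecher},
{\em Acousto-electromagnetic tomography}, SIAM J. Appl. Math., 72 (2012),
pp.~1592--1617.

\bibitem{AGNS} {\sc H. Ammari, J. Garnier, L. H. Nguyen, and L. Seppecher},
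{\em Reconstruction of a piecewise smooth absorption coefficient by an acousto-optic
process}, Comm. Partial Differential Equations, 38 (2013), pp.~1737--1762.
Our numbering and comments refer to the preprint arXiv:1206.1412.

\bibitem{ANS} {\sc H. Ammari, L. H. Nguyen, and L. Seppecher},
{\em Reconstruction and stability in acousto-optic imaging for absorption maps with
bounded variation}, J. Funct. Anal., 267 (2014), pp.~4361--4398.

\bibitem{Arridge} {\sc S. R. Arridge}, {\em Optical tomography in medical imaging},
Inverse Problems, 15 (1999), pp.~R41--R93.

\bibitem{FHR} {\sc D. Finch, M. Haltmeier, and Rakesh},
{\em Inversion of spherical means and the wave equation in even dimensions},
SIAM J. Appl. Math., 68 (2007), pp.~392--412.

\bibitem{FPR} {\sc D. Finch, S. K. Patch, and Rakesh},
{\em Determining a function from its mean values over a family of spheres},
SIAM J. Math. Anal., 35 (2004), pp.~1213--1240.

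\bibitem{GT} {\sc D. Gilbarg and N. S. Trudinger},
{\em Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer-Verlag, Berlin, 1983.

\bibitem{HNS} {\sc M. Hanke, A. Neubauer, and O. Scherzer},
{\em A convergence analysis of the Landweber iteration for nonlinear ill-posed
problems}, Numer. Math., 72 (1995), pp.~21--37.

\bibitem{HQS1} {\sc M. V. de Hoop, L. Qiu, and O. Scherzer},
{\em Local analysis of inverse problems: H\"older stability and iterative
reconstruction}, Inverse Problems, 28 (2012), 045001.

\bibitem{HQS2} {\sc M. V. de Hoop, L. Qiu, and O. Scherzer},
{\em A convergence analysis of a multi-level projected steepest descent iteration for
nonlinear inverse problems in Banach spaces subject to stability constraints},
arXiv:1206.3706.

\end{thebibliography}
\end{document}
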